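\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\UC}{\mathrm{UC}}

\title[Exceptional times of the KPZ fixed point via convexity]{Exceptional times of maximizer non-uniqueness\\ for the KPZ fixed point, via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

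\begin{abstract}
Corwin, Hammond, Hegde and Matetski proved that the times at which the KPZ fixed point has more than one maximizer form a set of Hausdorff dimension at most two-thirds. We give a short proof, valid for all upper semicontinuous initial data of at most linear growth. We reward each path by $\lambda$ times its displacement. The optimal weight is then convex in $\lambda$, and shear invariance gives the mean of its second difference exactly. Two maximizers force a corner at $\lambda=0$, and the bound follows from Markov's inequality and H\"older continuity in time. The inputs are the basic properties of the directed landscape and one qualitative fact about coalescence of its geodesics.
\end{abstract}

\maketitle

\section{Introduction and main result}

At a given time, the KPZ fixed point almost surely does not have two maximizers. As time runs, however, one peak of the profile may overtake another, and at that instant the two are tied. Corwin, Hammond, Hegde and Matetski \cite{CHHM} showed that the set of such instants has Hausdorff dimension at most $2/3$. Dauvergne \cite{Dau} gave a second proof and showed that the bound is sharp. The first proof differentiates Fredholm determinants. The second compares the fixed point with Brownian motion and passes to a stationary Bessel initial condition. Here we obtain the upper bound by completing a square.

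\subsection{The KPZ fixed point and Johansson's conjecture}

The KPZ fixed point was constructed in \cite{MQR}. Write $\UC$ for the class of upper semicontinuous functions $\fh_0:\R\to[-\infty,\infty)$ that are not identically $-\infty$ and satisfy $\fh_0(y)\le \alpha+\gamma|y|$ for some constants $\alpha,\gamma$. By \cite{NQR}, the evolution from $\fh_0\in\UC$ is given by
\begin{equation}\label{e.var}
\fh_t(x)=\sup_{y\in\R}\big\{\fh_0(y)+\CL(y,0;x,t)\big\},\qquad t>0,
\end{equation}
where $\CL$ is the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. As in \cite{CHHM}, we take \eqref{e.var} as the definition. One should think of $\CL(y,s;x,t)$ as the greatest weight of a path from position $y$ at time $s$ to position $x$ at time $t$.

For the narrow wedge, where $\fh_0(0)=0$ and $\fh_0=-\infty$ elsewhere, $\fh_1$ is the Airy$_2$ process minus a parabola. Johansson \cite{Joh} conjectured that this process has a unique maximizer, and proofs were given in \cite{CH,MFQR,Pim}. The one due to Pimentel \cite{Pim} is the starting point of this paper.

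\subsection{The main result on Hausdorff dimension}

Fix a deterministic $\fh_0\in\UC$, and set
\[
\CT=\big\{t>0:\ \fh_t \text{ attains its global maximum at two or more points}\big\}.
\]
We recover the fixed-time result \cite[Theorem 1.2]{CHHM} along with the main one.

\begin{thm}\label{t.fixed}
For every $t>0$ we have $\P(t\in\CT)=0$. If $\fh_0(y)\le\alpha-\gamma|y|^{1/2}$ for some $\alpha\in\R$, $\gamma>0$ and all $y$, then $\fh_t$ almost surely has exactly one maximizer.
\end{thm}

\begin{thm}\label{t.main}
For every $\fh_0\in\UC$, almost surely $\dim\CT\le 2/3$.
\end{thm}

Theorem 1.3 of \cite{CHHM} bounds the dimension of the set of times in $[0,T]$ with two maximizers more than $A\ge0$ apart. It is stated for data that obey the decay bound in Theorem~\ref{t.fixed} and equal $-\infty$ on a left half-line. Such data belong to $\UC$, and that set of times lies in $\CT\cup\{0\}$. So Theorem~\ref{t.main} contains the result in full.

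\subsection{Heuristics and structure}

Fix a time $r>0$. Give each path ending at time $t>r$ a bonus equal to $\lambda$ times its displacement during $[r,t]$, and let $F_t(\lambda)$ be the best total weight. The proof rests on three facts about the second difference $D_t(\lambda)=F_t(\lambda)+F_t(-\lambda)-2F_t(0)$, which is non-negative by convexity.
\begin{enumerate}
\item[(i)] Its mean is exactly $\lambda^2(t-r)/2$ (Lemma~\ref{l.mean}).
\item[(ii)] It is H\"older in $t$ with every exponent below $1/3$ (Lemma~\ref{l.holder}).
\item[(iii)] If $t\in\CT$, then for some rational $r$ it is at least a positive multiple of $\lambda$, for all $\lambda>0$.
\end{enumerate}
By (ii) and (iii), $D(\lambda)$ is of order at least $\lambda$ on an interval of length about $\lambda^3$ around each exceptional time. By (i), only a fraction of order $\lambda$ of such intervals can have this property. So about $\lambda^{-2}$ intervals of length $\lambda^3$ suffice for a cover, which gives the exponent $2/3$.

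We tilt the displacement, and not the endpoint, because this is what makes (i) exact for all initial data. The price is paid in (iii), since the tilt cannot separate two optimal paths that run exactly parallel. Lemma~\ref{l.gaps} excludes this, using independence and scaling.

Section~\ref{s.prelim} states the results that we import. Section~\ref{s.tilt} proves (i) and (ii), Section~\ref{s.gaps} proves Lemma~\ref{l.gaps}, and Section~\ref{s.proof} proves the theorems.

\subsection{A brief discussion of earlier proofs}

The scheme of combining a first moment bound with temporal H\"older continuity comes from \cite{CHHM} and is also used in \cite{Dau}. The difficulty lies in the first moment bound. In \cite{CHHM}, it is obtained by computing a density for two maximizers from the determinantal formula of \cite{MQR}. In \cite{Dau}, the problem is transferred to the negative of a two-sided Bessel-3 process, from which the evolution is shown to be stationary when viewed from its maximum. The transfer uses zero--one laws and the Brownian absolute continuity theorem of Sarkar and Vir\'ag \cite{SV}, since strengthened in \cite{TS}. We use none of these results, nor any lemma from \cite{CHHM} or \cite{Dau}.

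The linear tilt is Pimentel's idea. He showed in \cite{Pim} that a maximizer is almost surely unique precisely when the mean of the tilted maximum is differentiable at zero. He also computed this mean, by completing the square, for a stationary process minus a parabola. We add three things: the second order term is used to control exceptional times, the tilt is moved to the displacement, and parallel paths are ruled out.

Our one input from outside \cite{DOV} is Proposition~\ref{p.geo}(b), due to Dauvergne, Sarkar and Vir\'ag \cite{DSV}. They deduce it from the theorem of Bates, Ganguly and Hammond \cite{BGH} that sufficiently close geodesics meet. It is a qualitative statement, involving neither initial data nor near-maximizers, and we use it only to know that a certain set is countable.

The earlier papers prove more than the dimension bound. We do not recover the twin peaks estimates for general data or the density formula in \cite{CHHM}. Nor do we recover the lower bounds and the results on three or more maximizers in \cite{Dau}.

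\subsection{Notation}
We write $\dim$ for Hausdorff dimension. Following the convention of \cite{CHHM}, imported results are labelled as propositions.

\section{The KPZ fixed point}\label{s.prelim}

\subsection{The directed landscape}
The directed landscape is a random continuous function on $\R^4_\uparrow=\{(y,s;x,t):s<t\}$. Set
\[
\CR(y,s;x,t)=\CL(y,s;x,t)+\frac{(x-y)^2}{t-s}.
\]

\begin{prop}[{\cite[Definition 10.1 and Lemma 10.2]{DOV}}]\label{p.sym}\
\begin{enumerate}
\item[(a)] Almost surely, $\CL(y,s;x,t)=\max_{z}\{\CL(y,s;z,r)+\CL(z,r;x,t)\}$ for all $s<r<t$ and all $x,y$.
\item[(b)] The restrictions of $\CL$ to time intervals with disjoint interiors are independent.
\item[(c)] The law of $\CL$ is invariant under time shifts. For each $q>0$, it is also the law of $q^{1/2}\CL(q^{-1}y,q^{-3/2}s;q^{-1}x,q^{-3/2}t)$.
\item[(d)] (Shear invariance.) For fixed $s<t$ and $c\in\R$, the functions $(y,x)\mapsto\CR(y,s;x+c,t)$ and $(y,x)\mapsto\CR(y,s;x,t)$ have the same law.
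\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Proposition 10.5 and Corollary 10.7]{DOV}}]\label{p.bounds}
Almost surely, $\CL$ is H\"older continuous with every exponent $\beta<1/3$ on every compact subset of $\R^4_\uparrow$. For each $T>0$, there is a random variable $C_T$ with all moments finite such that
\begin{equation}\label{e.shape}
|\CR(y,s;x,t)|\le C_T\,(1+|x|+|y|)^{1/4}\qquad\text{for all } x,y\in\R \text{ and } 0\le s<t\le T.
\end{equation}
\end{prop}

The bound in \cite{DOV} has powers of logarithms in place of the power $1/4$, and is stronger than \eqref{e.shape}. By \eqref{e.shape}, for $t>0$ and $x$ in a compact set, the supremum in \eqref{e.var} may be restricted to a compact set of $y$. So almost surely, for all $t>0$, this supremum is attained and $\fh_t$ is finite and continuous. Proposition~\ref{p.sym}(a) gives
\begin{equation}\label{e.triangle}
\fh_r(z)+\CL(z,r;x,t)\le \fh_t(x)\qquad\text{for all } 0<r<t \text{ and } x,z\in\R.
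\end{equation}

\subsection{Geodesics}
A continuous path $\pi:[s,t]\to\R$ is a \emph{geodesic} if
\[
\sum_{i=1}^k\CL\big(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i\big)=\CL\big(\pi(s),s;\pi(t),t\big)
\]
for every partition $s=t_0<\dots<t_k=t$. It is \emph{leftmost} if $\pi\le\pi'$ for every geodesic $\pi'$ with the same endpoints. Its \emph{interior} is the set $\{(\pi(r),r):s<r<t\}$.

\begin{prop}\label{p.geo}
The following hold almost surely.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 12.1 and Lemma 13.2]{DOV}} For every $(y,s;x,t)\in\R^4_\uparrow$, there is a leftmost geodesic from $(y,s)$ to $(x,t)$. When $(y,s;x,t)\in\Q^4$, it is the only geodesic between these points.
\item[(b)] \textup{\cite[Corollary 3.5]{DSV}} Every interior point of a leftmost geodesic is an interior point of a geodesic whose endpoints have rational coordinates.
\end{enumerate}
\end{prop}

\section{The tilted maximum of the KPZ fixed point}\label{s.tilt}

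Fix $r>0$ and $R\in\N$. For $t>r$ and $\lambda\in\R$, define
\begin{equation}\label{e.F}
F_t(\lambda)=\sup_{|z|\le R,\ x\in\R}\big\{\fh_r(z)+\CL(z,r;x,t)+\lambda(x-z)\big\}.
\end{equation}
This is finite by \eqref{e.shape}. As a supremum of affine functions, it is convex in $\lambda$. Hence
\[
D_t(\lambda):=F_t(\lambda)+F_t(-\lambda)-2F_t(0)\ge0.
\]

\begin{lem}\label{l.mean}
For all $t>r$ and $\lambda\in\R$, we have $\E D_t(\lambda)=\lambda^2(t-r)/2$.
\end{lem}

\begin{proof}
Since $\fh_r$ is independent of $\CL(\cdot,r;\cdot,t)$ and $D_t(\lambda)\ge 0$, it suffices to prove the identity with $\fh_r$ replaced by a deterministic continuous function $f$. Put $\tau=t-r$. Then $F_t(0)$ is integrable, because \eqref{e.shape} gives
\[
f(0)-C_t\le F_t(0)\le \max_{[-R,R]}f+\sup_{v\ge0}\Big\{C_t(1+2R+v)-\frac{v^2}{\tau}\Big\}
=\max_{[-R,R]}f+C_t(1+2R)+\frac{\tau C_t^2}{4}.
\]
Completing the square and substituting $x=w+\lambda\tau/2$, we find that
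\[
F_t(\lambda)=\frac{\lambda^2\tau}{4}+\sup_{|z|\le R,\ w\in\R}\Big\{f(z)+\CR\big(z,r;w+\tfrac{\lambda\tau}{2},t\big)-\frac{(w-z)^2}{\tau}\Big\}.
\]
By shear invariance, the last supremum has the law of $F_t(0)$. Therefore $\E F_t(\pm\lambda)=\E F_t(0)+\lambda^2\tau/4$.
\end{proof}

\begin{lem}\label{l.holder}
Almost surely, for every $\beta<1/3$ and every compact interval $I\subset(r,\infty)$, there is a finite $C$ such that
\[
|D_t(\lambda)-D_s(\lambda)|\le C|t-s|^\beta\qquad\text{for all } s,t\in I \text{ and } |\lambda|\le1.
\]
\end{lem}

\begin{proof}
By \eqref{e.shape}, the expression in braces in \eqref{e.F} tends to $-\infty$ as $|x|\to\infty$, uniformly over $|z|\le R$, $t\in I$ and $|\lambda|\le1$. Its value at $z=x=0$ is bounded below over $t\in I$. So for these $t$ and $\lambda$, the supremum may be restricted to $|x|\le M$, with a single random $M<\infty$. Then
\[
|F_t(\lambda)-F_s(\lambda)|\le\sup_{|z|\le R,\ |x|\le M}\big|\CL(z,r;x,t)-\CL(z,r;x,s)\big|,
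\]
and the H\"older continuity of $\CL$ finishes the proof.
\end{proof}

We will study the times at which $F_t$ has a corner at zero, namely
\[
K_{r,R}=\{t>r:\kappa_t>0\},\qquad\text{where}\quad \kappa_t=\inf_{\lambda>0}\frac{D_t(\lambda)}{\lambda}.
\]

\section{Gaps between geodesics}\label{s.gaps}

For $r\in\R$, let $G_r$ be the set of $z$ such that $(z,r)$ is an interior point of a leftmost geodesic. Let
\[
\Delta_r=\big\{|z-z'|:\ z,z'\in G_r,\ z\ne z'\big\}\subset(0,\infty)
\]
be its set of gaps. By Proposition~\ref{p.geo}, both sets are almost surely countable.

\begin{lem}\label{l.gaps}
For fixed $r\ne r'$, almost surely $\Delta_r\cap\Delta_{r'}=\varnothing$.
\end{lem}

\begin{proof}
A leftmost geodesic remains leftmost when restricted to a subinterval, since any other geodesic across the subinterval can be spliced into it. So $G_r$ is determined by the restriction of $\CL$ to an arbitrarily short time interval around $r$.\footnote{As to measurability, $z\in G_r$ exactly when $z$ is the least maximizer of $w\mapsto\CL(y,r-\delta;w,r)+\CL(w,r;x,r+\delta)$ for some $x,y$ and some $\delta>0$, which may be taken as small as we like. This is a Borel condition on $(\CL,x,y,z,\delta)$. The events in this proof are thus projections of Borel sets, and so are universally measurable, jointly in $\CL$ and $q$.} By Proposition~\ref{p.sym}(b), $\Delta_r$ and $\Delta_{r'}$ are independent. The scaling in Proposition~\ref{p.sym}(c), centred at time $r'$, maps leftmost geodesics to leftmost geodesics. So $q\Delta_{r'}$ has the law of $\Delta_{r'}$ for every $q>0$, and hence
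\[
\P\big(\Delta_r\cap\Delta_{r'}\ne\varnothing\big)
=\int_1^2\P\big(\Delta_r\cap q\Delta_{r'}\ne\varnothing\big)\,dq
=\E\,\mathrm{Leb}\big\{q\in[1,2]:\Delta_r\cap q\Delta_{r'}\ne\varnothing\big\}.
\]
Each $q$ in the last set is the ratio of an element of $\Delta_r$ to an element of $\Delta_{r'}$. That set is therefore countable, and the expectation vanishes.
\end{proof}

\section{Proof of Theorems \ref{t.fixed} and \ref{t.main}}\label{s.proof}

\emph{Step 1: From two maximizers to a corner.} We show that, almost surely,
\begin{equation}\label{e.union}
\CT\subset\bigcup_{r\in\Q\cap(0,\infty)}\ \bigcup_{R\in\N}K_{r,R}.
\end{equation}
Work on the almost sure event that the sets $\Delta_r$, $r\in\Q$, are pairwise disjoint. Let $t\in\CT$, and let $x_1\ne x_2$ be maximizers of $\fh_t$, with common value $m$. For $i=1,2$, choose $y_i$ attaining the supremum in \eqref{e.var} at $x=x_i$. Let $\pi_i$ be the leftmost geodesic from $(y_i,0)$ to $(x_i,t)$.

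The number $|x_1-x_2|$ belongs to $\Delta_r$ for at most one rational $r$. Pick a rational $r\in(0,t)$ for which it does not, and put $z_i=\pi_i(r)\in G_r$. Then $z_1-z_2\ne x_1-x_2$, so the displacements $v_i=x_i-z_i$ are different. Label them so that $v_1>v_2$, and take an integer $R>|z_1|+|z_2|$.

For this $r$ and $R$, \eqref{e.triangle} gives $F_t(0)\le m$. Since $\pi_i$ is a geodesic,
\[
\fh_r(z_i)+\CL(z_i,r;x_i,t)\ge\fh_0(y_i)+\CL(y_i,0;z_i,r)+\CL(z_i,r;x_i,t)=m.
\]
Using $(z_1,x_1)$ and $(z_2,x_2)$ in \eqref{e.F}, we obtain $F_t(\lambda)\ge m+\lambda v_1$ and $F_t(-\lambda)\ge m-\lambda v_2$. Thus $D_t(\lambda)\ge\lambda(v_1-v_2)$ for all $\lambda>0$. Hence $t\in K_{r,R}$, which proves \eqref{e.union}.

\medskip
\emph{Step 2: Covering the corner times.} Fix $r$, $R$ and an integer $T>r$. Fix also $0<\beta<\beta'<1/3$ and $a>1-\beta$, and put $\lambda_n=2^{-\beta n}$ for $n\ge1$. Call a time $s\in2^{-n}\Z\cap(r,T]$ \emph{$n$-marked} if
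\[
D_s(\lambda_n)\ge\lambda_n/n,
\]
and let $N_n$ be the number of $n$-marked times. By Lemma~\ref{l.mean} and Markov's inequality, each of the at most $T2^n$ candidates is $n$-marked with probability at most $Tn\lambda_n$. So $\E N_n\le T^2n\,2^{(1-\beta)n}$, and therefore
\begin{equation}\label{e.sum}
\sum_{n\ge1}N_n\,2^{-an}<\infty\qquad\text{almost surely.}
\end{equation}
Let $t\in K_{r,R}\cap(r,T]$ and $s_n=2^{-n}\lceil2^nt\rceil\in[t,T]$. Lemma~\ref{l.holder}, with exponent $\beta'$, gives
\[
D_{s_n}(\lambda_n)\ge\kappa_t\lambda_n-C2^{-\beta'n}\ge\lambda_n/n\qquad\text{for all large } n.
\]
So $s_n$ is $n$-marked for all large $n$. It follows that, for every $n_0$, the intervals $[s-2^{-n},s]$ with $n\ge n_0$ and $s$ an $n$-marked time cover $K_{r,R}\cap(r,T]$. By \eqref{e.sum}, the sum of the $a$-th powers of their lengths tends to zero as $n_0\to\infty$. Hence $\dim(K_{r,R}\cap(r,T])\le a$ almost surely.

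Any $a>2/3$ can be used, by taking $\beta$ close enough to $1/3$. The dimension of a countable union is the supremum of the dimensions, so \eqref{e.union} now proves Theorem~\ref{t.main}.

\medskip
\emph{Step 3: A fixed time.} For fixed $t>r$, Lemma~\ref{l.mean} gives $\E\kappa_t\le\lambda(t-r)/2$ for every $\lambda>0$. So $\P(t\in K_{r,R})=0$, and $\P(t\in\CT)=0$ by \eqref{e.union}. If $\fh_0(y)\le\alpha-\gamma|y|^{1/2}$, then \eqref{e.shape} yields
\[
\fh_0(y)+\CL(y,0;x,t)\le\alpha-\gamma|y|^{1/2}-\frac{(x-y)^2}{t}+C_t\big(1+2|y|+|x-y|\big)^{1/4}.
\]
The right side tends to $-\infty$ as $|x|+|y|\to\infty$. The left side is upper semicontinuous in $(y,x)$, so it attains its maximum, and then so does $\fh_t$. This proves Theorem~\ref{t.fixed}.\qed

\begin{rem}
For the narrow wedge, one may take $r=R=0$ in \eqref{e.F}. Distinct maximizers then have distinct displacements, so the proof needs no geodesics at all. It also gives an explicit twin peaks bound. If $\fh_t$ comes within $\varepsilon$ of its maximum at two points at least $A>0$ apart, then $D_t(\lambda)\ge A\lambda-2\varepsilon$ for $\lambda>0$. Taking $\lambda=4\varepsilon/A$ in Lemma~\ref{l.mean} shows that this has probability at most $4t\varepsilon/A^2$.
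\end{rem}

\begin{rem}
For general data, some input such as Proposition~\ref{p.geo}(b) is unavoidable. The deterministic function $-(x-y)^2/(t-s)$ has every other property of $\CL$ listed in Section~\ref{s.prelim}. Yet its evolution from two narrow wedges of equal height has two maximizers at all times, and they are reached by parallel geodesics.
\end{rem}

\end{document}
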